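\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\fK}{{\mathfrak{K}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Minimal projections and stable isomorphisms]{Minimal projections and stable isomorphisms of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

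\begin{abstract}
Suppose that the diagonals of the operator algebras $\A$ and $\B$ are $c_0$-isomorphic, and that the operator algebras $\fK_{\A}$ and $\fK_{\B}$ contain the compact operators. Under analyticity and separability assumptions, Kakariadis, Katsoulis and Li proved that an isometric isomorphism $\A\otimes\fK_{\A}\to\B\otimes\fK_{\B}$ yields a bicontinuous isomorphism $\A\to\B$ and a $*$-isomorphism between the diagonals of $\fK_{\A}$ and $\fK_{\B}$. We give a short proof that uses only elementary facts about Hilbert space operators. It needs neither assumption, and it produces isometric isomorphisms $\A\to\B$ and $\fK_{\A}\to\fK_{\B}$.
\end{abstract}

\maketitle

\section{Introduction}

This note is motivated by the problem of recovering a non-selfadjoint operator algebra from its stabilization. Dor-On, Eilers and Geffen \cite[Theorem 6.4]{DEG} used $K$-theory to show that a row-finite graph is determined by the stable isomorphism class of its tensor algebra. Kakariadis, Katsoulis and Li \cite{KKL} removed row-finiteness and traced the phenomenon to the diagonal: when $\A$ and $\B$ have $c_0$-isomorphic diagonals, an isometric isomorphism between $\A\otimes\K$ and $\B\otimes\K$ gives one between $\A$ and $\B$ \cite[Theorem 2.5]{KKL}. Their central result \cite[Theorem 2.12]{KKL} allows arbitrary operator algebras $\fK_{\A}$ and $\fK_{\B}$ containing the compact operators $\K$ as second factors. It assumes in addition that $\A$ and $\B$ have separable diagonals and are analytic with respect to an action of a compact abelian group. Its conclusion is that $\A$ and $\B$ are bicontinuously isomorphic, and that the diagonals of $\fK_{\A}$ and $\fK_{\B}$ are $*$-isomorphic. Recently Katsoulis, Miao, Wu and Yuan \cite{KMWY} obtained results of this type for two other families, namely the CSL algebras of multiplicity free lattices and the semicrossed products of commutative $\ca$-algebras.

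The only proof of \cite[Theorem 2.12]{KKL} known to us is the original one, which has two stages. The first matches the atoms of the diagonals of $\A$ and $\B$. It invokes Meyer's unitization theorem, finds the diagonals of the tensor products by Fourier analysis, and computes the centers of their multiplier algebras. The second stage assembles an isomorphism from maps between corners. For infinite dimensional diagonals, the norm of that isomorphism is controlled through an inductive construction of an almost orthonormal sequence and an estimate for its Gram matrix.

In Theorem~\ref{thm;main} each stage is replaced by one observation. First, the atoms label the connected components of the set of minimal projections of the tensor product, and so every isometric isomorphism matches them. Second, if $q_i$ are orthogonal projections with sum $I$, then $h\mapsto\sum_i q_ih\otimes\eta_i$ is an isometry for \emph{any} unit vectors $\eta_i$. Hence there is no sequence to construct and nothing to estimate. The argument proves Theorems 2.5 and 2.12 of \cite{KKL} at once. It also strengthens the latter: analyticity and separability are dropped, the isomorphism between $\A$ and $\B$ is isometric, and the second factors are recovered in full. The results of \cite[Section 3]{KKL} on other diagonals are not considered here.

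The plan of matching atoms and then comparing rank-one corners is taken from \cite{KKL}, as is the identity in Lemma~\ref{l;min}(i). The isometry above may be viewed as one column of the block diagonal unitary in the proof of \cite[Theorem 2.5]{KKL}. Three classical ideas also appear: slice maps \cite{Tom}, the choice of one idempotent from each class as in the construction of a basic ring \cite[Section 27]{AF}, and the use of rank-one operators to determine an isomorphism, as in \cite{Che}. The proof of Theorem~\ref{thm;main} quotes no result from any of these sources.

Our conventions are those of \cite{KKL}. Operator algebras are non-zero and norm closed, and $\A$ acts non-degenerately on a Hilbert space $\H_{\A}$. Its diagonal $\dg\A=\A\cap\A^*$ is the linear span of its selfadjoint elements, and is assumed to contain a contractive approximate unit for $\A$. We write $\K$ for the compact operators on a fixed separable Hilbert space $\H$, and we say that $\fK$ \textit{contains the compact operators} if $\K\subseteq\fK\subseteq B(\H)$. Tensor products are spatial, so $\A\otimes\fK$ is the closed span of the elementary tensors in $B(\H_{\A}\otimes\H)$. For $\xi,\eta\in\H$, the operator $\zeta\mapsto\sca{\zeta,\eta}\xi$ is denoted by $\xi\eta^*$. Projections are selfadjoint, and a non-zero projection of an operator algebra is \textit{minimal} if it dominates no other non-zero projection of that algebra.

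\section{Algebras with discrete diagonals}

The diagonal of $\A$ is \textit{$c_0$-isomorphic} if $\dg\A\simeq c_0(\Gamma)$ for a set $\Gamma$, of any cardinality. Equivalently, $\dg\A$ is the closed span of mutually orthogonal non-zero projections $\{p_i\}_{i\in\Gamma}$, which we call its \textit{atoms}. Their finite sums form an approximate unit for $\dg\A$, and hence for $\A$. Therefore
\begin{equation}\label{eq;span}
\A=\overline{\spn}\{p_i\A p_j\mid i,j\in\Gamma\}
\quad\text{and}\quad
\sum_{i\in\Gamma}p_i=I \text{ strongly.}
\end{equation}
One lemma is needed.

\begin{lemma}\label{l;min}
Suppose that $\dg\A$ is $c_0$-isomorphic, with atoms $\{p_i\}_{i\in\Gamma}$, and that $\fK$ contains the compact operators.
\begin{itemize}
\item[\textup{(i)}] For $i,j\in\Gamma$ and unit vectors $\xi,\eta\in\H$,
\[
(p_i\otimes\xi\xi^*)(\A\otimes\fK)(p_j\otimes\eta\eta^*)=p_i\A p_j\otimes\xi\eta^*.
\]
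\item[\textup{(ii)}] The minimal projections of $\A\otimes\fK$ are exactly the operators $p_i\otimes\xi\xi^*$, where $i\in\Gamma$ and $\xi\in\H$ is a unit vector.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two projections compress $a\otimes t$ to $\sca{t\eta,\xi}p_iap_j\otimes\xi\eta^*$. This gives one inclusion by linearity and continuity, and the other by taking $t=\xi\eta^*$.

(ii) Let $x\in\A\otimes\fK$ be a projection. For $\xi\in\H$ define $R_\xi\colon\H_{\A}\to\H_{\A}\otimes\H$ by $R_\xi h=h\otimes\xi$. Since $R_\xi^*(a\otimes t)R_\xi=\sca{t\xi,\xi}a$, the selfadjoint operator $R_\xi^*xR_\xi$ lies in $\A$, and hence in $\dg\A$. By polarization, $R_\eta^*xR_\xi\in\dg\A$ for all $\xi,\eta\in\H$. The coefficient of $p_i$ in this operator is a contractive sesquilinear form in $(\xi,\eta)$, so it equals $\sca{x_i\xi,\eta}$ for a contraction $x_i\in B(\H)$. In other words,
\[
x=\sum_{i\in\Gamma}p_i\otimes x_i \quad\text{strongly.}
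\]
This is a direct sum, so every $x_i$ is a projection.

If $x\neq0$, then the range of some $x_i$ contains a unit vector $\xi$, and $x$ dominates $p_i\otimes\xi\xi^*\in\A\otimes\fK$. Thus every minimal projection has the stated form. Conversely, if $x\leq p_i\otimes\xi\xi^*$, then $x_j=0$ for $j\neq i$ and $x_i\leq\xi\xi^*$. Hence $x$ is either $0$ or $p_i\otimes\xi\xi^*$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm;main}
Suppose that the diagonals of the operator algebras $\A$ and $\B$ are $c_0$-isomorphic, that $\fK_{\A}$ and $\fK_{\B}$ contain the compact operators, and that
\[
\phi\colon\A\otimes\fK_{\A}\longrightarrow\B\otimes\fK_{\B}
\]
is an isometric isomorphism. Then there exist
\begin{itemize}
\item[\textup{(i)}] an isometric isomorphism $\psi\colon\A\to\B$, and
\item[\textup{(ii)}] an isometric isomorphism $\theta\colon\fK_{\A}\to\fK_{\B}$ that restricts to a $*$-isomorphism from $\dg\fK_{\A}$ onto $\dg\fK_{\B}$.
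\end{itemize}
\end{theorem}

\begin{proof}
Let $\{p_i\}$ and $\{q_j\}$ be the atoms of $\dg\A$ and $\dg\B$, and set
\[
P_i=\{p_i\otimes\xi\xi^*\mid\|\xi\|=1\},\qquad
Q_j=\{q_j\otimes\xi\xi^*\mid\|\xi\|=1\}.
\]
Each $P_i$ is connected in norm, being a continuous image of the unit sphere of $\H$, and members of different $P_i$ are at distance $1$. By Lemma~\ref{l;min}(ii), the $P_i$ are therefore the connected components of the set of minimal projections of $\A\otimes\fK_{\A}$. The same holds for the $Q_j$ and $\B\otimes\fK_{\B}$.

Projections are precisely the contractive idempotents,\footnote{\ If $x$ is a contractive idempotent and $h\perp\ker x$, then $xh-h\in\ker x$ gives $\|h\|^2\geq\|xh\|^2=\|h\|^2+\|xh-h\|^2$. So $xh=h$, and $x$ is the projection onto $(\ker x)^\perp$.} and $x\leq y$ means $xy=x$. Hence $\phi$ restricts to a homeomorphism between the two sets of minimal projections, and it matches their components. We may thus index both families of atoms by one set $\Gamma$ in such a way that
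\begin{equation}\label{eq;match}
\phi(P_i)=Q_i,\quad i\in\Gamma.
\end{equation}

(i) Fix a unit vector $\xi\in\H$, and use \eqref{eq;match} to choose unit vectors $\eta_i$ with $\phi(p_i\otimes\xi\xi^*)=q_i\otimes\eta_i\eta_i^*$. Define
\[
V\colon\H_{\B}\longrightarrow\H_{\B}\otimes\H,\qquad
Vh=\sum_{i\in\Gamma}q_ih\otimes\eta_i.
\]
The summands are orthogonal because the vectors $q_ih$ are. So $\|Vh\|^2=\sum_i\|q_ih\|^2=\|h\|^2$, and $V$ is an isometry. For $b\in q_i\B q_j$ we have $VbV^*=b\otimes\eta_i\eta_j^*$, since both sides send $h\otimes\zeta$ to $\sca{\zeta,\eta_j}bh\otimes\eta_i$. Lemma~\ref{l;min}(i), applied to both tensor products, now gives
\[
\phi(p_i\A p_j\otimes\xi\xi^*)=q_i\B q_j\otimes\eta_i\eta_j^*=V(q_i\B q_j)V^*,
\quad i,j\in\Gamma.
\]
Taking closed spans and using \eqref{eq;span}, we obtain $\phi(\A\otimes\xi\xi^*)=V\B V^*$. The maps $a\mapsto a\otimes\xi\xi^*$ and $b\mapsto VbV^*$ are isometric homomorphisms, and so
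\begin{equation}\label{eq;psi}
\phi(a\otimes\xi\xi^*)=V\psi(a)V^*,\quad a\in\A,
\end{equation}
defines an isometric isomorphism $\psi$ from $\A$ onto $\B$.

(ii) The rank-one projections span a dense subspace of $\K$, so \eqref{eq;match} gives $\phi(p_j\otimes\K)=q_j\otimes\K$ for all $j$. Fix $i\in\Gamma$, let $t\in\fK_{\A}$ and put $y=\phi(p_i\otimes t)$. Then
\[
y(q_j\otimes\K)=\phi(p_ip_j\otimes t\K),
\]
which is zero for $j\neq i$ and is contained in $q_i\otimes\K$ for $j=i$. Since $I$ is a strong limit of finite rank projections and $\sum_jq_j=I$, it follows that $y=y(q_i\otimes I)$ lies in the strongly closed algebra $q_i\otimes B(\H)$. Write $y=q_i\otimes s$. Choose a unit vector $h\in q_i\H_{\B}$ and put $L\zeta=h\otimes\zeta$ for $\zeta\in\H$. As $L^*(b\otimes k)L=\sca{bh,h}k$ for $b\in\B$ and $k\in\fK_{\B}$, we get $s=L^*yL\in\fK_{\B}$.

Thus $\phi(p_i\otimes\fK_{\A})\subseteq q_i\otimes\fK_{\B}$, and the same argument for $\phi^{-1}$ gives equality. Hence
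\begin{equation}\label{eq;theta}
\phi(p_i\otimes t)=q_i\otimes\theta(t),\quad t\in\fK_{\A},
\end{equation}
defines an isometric isomorphism $\theta$ from $\fK_{\A}$ onto $\fK_{\B}$. By \eqref{eq;match}, it permutes the rank-one projections. An operator $t$ is selfadjoint exactly when $ete\in\bbR e$ for every rank-one projection $e$. So $\theta$ and $\theta^{-1}$ preserve selfadjointness, and $\theta$ restricts to a $*$-isomorphism between the diagonals.
\end{proof}

\begin{remark}
The algebras $\fK_{\A}$ and $\fK_{\B}$ are even unitarily equivalent. Indeed, $\theta$ restricts to a $*$-automorphism of $\K$, and every such automorphism is conjugation by a unitary $u$ \cite[Section 1.4]{Arv}. For $t\in\fK_{\A}$ and $k\in\K$ we then have $\theta(t)uku^*=\theta(tk)=utku^*$, whence $\theta(t)=utu^*$.
\end{remark}

For complete isometries the theorem has a converse. The case $\fK_{\A}=\fK_{\B}=\K$ of the next statement is \cite[Corollary 2.6]{KKL}.

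\begin{corollary}
Suppose that the diagonals of $\A$ and $\B$ are $c_0$-isomorphic and that $\fK_{\A}$ and $\fK_{\B}$ contain the compact operators. A completely isometric isomorphism $\A\otimes\fK_{\A}\to\B\otimes\fK_{\B}$ exists if and only if there exist completely isometric isomorphisms $\A\to\B$ and $\fK_{\A}\to\fK_{\B}$.
\end{corollary}

\begin{proof}
Tensoring with a non-zero projection is a complete isometry, and so is $b\mapsto VbV^*$. Hence \eqref{eq;psi} and \eqref{eq;theta} show that $\psi$ and $\theta$ are completely isometric whenever $\phi$ is. Conversely, the spatial tensor product of two completely isometric isomorphisms is again one.
\end{proof}

We end with the application to graphs, which is deduced as in \cite[Corollaries 2.7 and 2.13]{KKL}. Here $\T^+(\G)$ stands for the tensor algebra of a directed graph $\G$.

\begin{corollary}
Suppose that $\fK$ contains the compact operators. Two countable directed graphs $\G$ and $\G'$ are isomorphic if and only if $\T^+(\G)\otimes\fK$ and $\T^+(\G')\otimes\fK$ are isometrically isomorphic.
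\end{corollary}

\begin{proof}
An isomorphism of graphs gives a unitary equivalence of the tensor algebras on their Fock spaces, and hence of the tensor products. For the converse, recall that the diagonal of $\T^+(\G)$ is the closed span of the vertex projections, whose finite sums form an approximate unit. So Theorem~\ref{thm;main} provides an isometric isomorphism $\T^+(\G)\to\T^+(\G')$. By a theorem of Katsoulis and Kribs \cite[Theorem 2.11]{KK}, countable directed graphs with bicontinuously isomorphic tensor algebras are isomorphic.
\end{proof}

\end{document}
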